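\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\def\e{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\ve{\varepsilon}
\def\me{\mathsf{e}}
\def\mf{\mathsf{f}}
\def\mg{\mathsf{g}}
\def\mh{\mathsf{h}}
\def\mv{\mathsf{v}}
\def\mw{\mathsf{w}}
\def\mE{\mathsf{E}}
\def\mV{\mathsf{V}}
\def\real{\mathbb{R}}
\def\comp{\mathbb{C}}
\def\Ex{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\mcH{\mathcal{H}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum graphs with a classical spectral gap]{On the spectral statistics of quantum graphs with a classical spectral gap: counterexamples to Tanner's conjecture}
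\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tanner conjectured in 2001 that large quantum graphs have random matrix spectral statistics whenever the spectral gap of the associated classical Markov chain closes more slowly than the inverse number of edges. We show that this is false, even if the gap does not close at all. We construct $3$-regular expander graphs whose classical gap is bounded below, while the local eigenvalue statistics of the Laplacian with standard continuity and Kirchhoff conditions converge to a Poisson process. This holds for all rationally independent edge lengths in a fixed compact interval. We obtain the same conclusion for complete graphs with suitable vertex scattering matrices, and for certain unitary-stochastic ensembles, the setting in which the conjecture was first stated. All three results follow from one criterion: the statistics are Poisson if the Dirichlet operator, which extends data on one edge to the whole graph, is localized.
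\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite, connected and simple metric graph with vertex set $\mV$ and a set $\mE$ of $m$ edges. We write $\ell_\me>0$ for the length of the edge $\me$, $L$ for the total length, and $d_\mv$ for the degree of the vertex $\mv$. Background can be found in \cite{BeKu,GS06} and in the recent survey \cite{BG26}.

We use the scattering description of Kottos and Smilansky \cite{KS99}. A wave on $G$ is a vector $\psi\in\comp^{2m}$, whose entry $\psi(\me,\mv)$ is the amplitude arriving along $\me$ at its endpoint $\mv$. The vertex condition at $\mv$ is a unitary $d_\mv\times d_\mv$ matrix $\sigma_\mv$ that turns the arriving amplitudes into the departing ones. Let $\sigma$ be the direct sum of these matrices, let $J$ exchange the two ends of every edge, and put $S=J\sigma$. The spectrum of the quantum graph is the sequence $(k_j)$ of positive solutions, counted with multiplicity, of
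\begin{equation}\label{eq:secular}
\det\big(I-\e^{\ii k\hat\ell}S\big)=0,
\end{equation}
where $\hat\ell$ multiplies $\psi(\me,\mv)$ by $\ell_\me$. For the choice
\begin{equation}\label{eq:standard}
\sigma_\mv=\frac{2}{d_\mv}\one\one^{\top}-I,\qquad \mv\in\mV,
\end{equation}
the numbers $k_j^2$ are the positive eigenvalues of $-d^2/dx^2$ with the \emph{standard} continuity and Kirchhoff conditions, see \cite[Sec.~3.7]{BeKu}.

The $k_j$ have mean density $L/\pi$. By the \emph{local statistics} of $G$ we mean the limit law, as $K\to\infty$, of the point process
\begin{equation}\label{eq:local}
\sum_j\delta_{L(k_j-k)/\pi},\qquad k\text{ uniformly distributed on }[0,K].
\end{equation}
The \emph{classical dynamics} of $G$ is the Markov chain with the doubly stochastic matrix
\begin{equation}\label{eq:T}
T=\big(|S_{ab}|^2\big)_{a,b}.
\end{equation}
Its \emph{gap} $\Delta$ is $1$ minus the spectral radius of $T$ on the orthogonal complement of the constant vector.

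The Bohigas--Giannoni--Schmit conjecture \cite{BGS84} predicts random matrix statistics for quantum systems with chaotic classical dynamics. Tanner \cite{Ta01} proposed a quantitative version for graphs, see also \cite{GS06}: for a sequence of graphs with rationally independent edge lengths,
\begin{equation}\label{eq:conj}
m\Delta\to\infty\quad\Longrightarrow\quad\text{the local statistics tend to those of the COE, CUE or CSE.}
\end{equation}
He stated it for \emph{unitary-stochastic ensembles}, that is, for random unitary matrices whose entries have prescribed squared moduli $T_{ab}$. Star graphs with standard conditions do not have random matrix statistics \cite{BK99}, but their gap is at most of order $1/m$, so they are consistent with \eqref{eq:conj}. Non-rigorous supersymmetric calculations support the conjecture under stronger assumptions on the gap. These are due to Gnutzmann and Altland \cite{GA05} for slowly closing gaps, and to Pluha\v{r} and Weidenm\"uller \cite{PW14} for complete graphs with a gap bounded below. Related criteria for the equidistribution of eigenfunctions were proposed in \cite{GKP10}.

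We disprove \eqref{eq:conj}. In each of the following three classes we find a sequence with $\inf\Delta>0$ whose local statistics converge to the \emph{Poisson process}:
\begin{enumerate}
\item $3$-regular graphs with standard vertex conditions;
\item unitary-stochastic ensembles;
\item complete graphs with symmetric vertex scattering matrices.
\end{enumerate}
In the first class there is no potential and no weak coupling: every vertex reflects with probability $1/9$.

The mechanism is Anderson localization, which can coexist with expansion. For discrete Schr\"odinger operators with a large random potential this is known \cite{AM93,AW15}. Poisson statistics for such operators were proved by Minami \cite{Mi96} on lattices and by Geisinger \cite{Ge15} on regular graphs. Localization for weakly coupled unitary models is due to Joye \cite{Jo05} and Hamza, Joye and Stolz \cite{HJS09}. One-dimensional relatives of our results appear in \cite{SS00} for chains of quantum graphs and in \cite{St06} for CMV matrices. To our knowledge, however, no counterexample to \eqref{eq:conj} has been proved before.

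Our main tool has a counterpart in a different subject. To solve the heat equation with white noise in the vertex conditions, Kov\'acs and Sikolya \cite{KS22}, following Da Prato and Zabczyk \cite{DPZ93}, use the Dirichlet operator, which extends prescribed vertex data to a solution on the whole graph. They then relate it by Green's formula to the vertex values of the eigenfunctions. We use a scattering analogue of this operator and a Green formula for it, with the data prescribed on a single edge. This shows how the spectrum reacts when the phase of that edge is tuned to create an eigenvalue at a given point. If the Dirichlet operator is localized, the nearby eigenvalues hardly move, and this property characterizes the Poisson process. The argument needs no decomposition into boxes with small boundary, which an expander does not admit.

In Section \ref{sec:network} we pass to a model with random phases and introduce the Dirichlet operator. Proposition \ref{prop:Dir} contains the Green formula, and Proposition \ref{prop:Palm} describes the spectrum conditioned to contain a given point. In Section \ref{sec:Poisson} we prove the criterion for Poisson statistics, Theorem \ref{theo:Poisson}. In Section \ref{sec:Kirchhoff} we verify it for $3$-regular graphs with standard conditions and obtain our main result, Theorem \ref{theo:main}. Section \ref{sec:weak} treats the other two classes in Examples \ref{ex:USE} and \ref{ex:complete}. The estimates for the classical gap are collected in Appendix \ref{app:gap}.

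\section{The secular equation on a network}\label{sec:network}

\subsection{The abstract setting}

The following notion covers both quantum graphs and Tanner's ensembles.

\begin{definition}
A \emph{network} consists of a set $\mE$ with $m$ elements, lengths $\ell_\me>0$, and a unitary operator $S$ on $\mcH=\bigoplus_{\me\in\mE}\mcH_\me$, where the complex Hilbert spaces $\mcH_\me$ have a common dimension $\nu\in\{1,2\}$.
\end{definition}

Let $P_\me$ be the orthogonal projection onto $\mcH_\me$, and write $\hat x=\sum_\me x_\me P_\me$ for $x\in\real^{\mE}$. We set
\[
\ve_\me=\frac{2\pi\ell_\me}{\nu\sum_\mf\ell_\mf},\qquad\text{so that}\qquad\Tr\hat\ve=2\pi .
\]
For $\kappa\in(\real/2\pi\mathbb Z)^{\mE}$ and $z\in\comp$ we define
\[
U_\kappa(z)=\e^{\ii(\hat\kappa+z\hat\ve)}S,\qquad \zeta_\kappa(z)=\det\big(I-U_\kappa(z)\big).
\]
For $\im z>0$ the operator $U_\kappa(z)$ is a strict contraction, and for $\im z<0$ its inverse is one. Hence $\zeta_\kappa$ has only real zeros. We denote their counting measure, with multiplicities, by $\xi_\kappa$, and write $\xi_\kappa(\phi)=\int\phi\,d\xi_\kappa$.

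From now on the phases $\kappa_\me$ are independent and uniformly distributed. Since $U_\kappa(x+z)=U_{\kappa+x\ve}(z)$ for $x\in\real$, the point process $\xi_\kappa$ is stationary. Convergence of point processes refers to the vague topology.

\begin{remark}\label{rem:models}
A quantum graph is a network with $\nu=2$, where $\mcH_\me$ is spanned by the two ends of $\me$. If its lengths are rationally independent, then its local statistics are the law of $\xi_\kappa$, as observed by Barra and Gaspard \cite{BG00}. Indeed, the measure \eqref{eq:local} agrees with $\xi_{k\ell}$ on $(-Lk/\pi,\infty)$. The map $\kappa\mapsto\xi_\kappa$ is continuous by Hurwitz's theorem, and $k\ell$ is equidistributed on the torus by the Kronecker--Weyl theorem.

If $\nu=1$ and all lengths are equal, then $\xi_\kappa$ consists of the eigenphases of $\e^{\ii\hat\kappa}S$, extended periodically and multiplied by $-m/2\pi$.
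\end{remark}

We will test $\xi_\kappa$ against the positive integrable functions
\begin{equation}\label{eq:test}
\phi_z(y)=\log\frac{|y-z'|}{|y-z|},\qquad\text{where } z=x+\ii\eta,\quad z'=x+2\ii\eta,\quad\eta>0 .
\end{equation}

\begin{proposition}\label{prop:Hadamard}
For all $\kappa$ we have $\xi_\kappa(\phi_z)=\log|\zeta_\kappa(z')/\zeta_\kappa(z)|+\pi\eta$.
\end{proposition}
\begin{proof}
The function $\zeta_\kappa$ has exponential type, so by Hadamard's theorem
\[
\zeta_\kappa(z)=z^p\e^{a+bz}\prod_{x_j\neq0}\Big(1-\frac z{x_j}\Big)\e^{z/x_j}.
\]
As the $x_j$ are real, this gives
\[
\log|\zeta_\kappa(z')/\zeta_\kappa(z)|=\xi_\kappa(\phi_z)-\eta\im b,\qquad |\zeta_\kappa(\bar z)/\zeta_\kappa(z)|=\e^{2\eta\im b}.
\]
On the other hand $U_\kappa(\bar z)=(U_\kappa(z)^*)^{-1}$, so the last quotient equals $|\det U_\kappa(z)|^{-1}=\e^{2\pi\eta}$. Thus $\im b=\pi$.
\end{proof}

\subsection{The Dirichlet operator}

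Fix $\me\in\mE$, put $Q=I-P_\me$, and omit the index $\kappa$ from $U$. On the range of $Q$ let
\[
N_\me(z)=\big(I-QU(z)Q\big)^{-1}.
\]
This is a meromorphic function without poles in the open upper half-plane. For fixed real $z$ it is defined almost surely, because $\det(I-QU(z)Q)$ is a polynomial in the variables $\e^{\ii\kappa_\mf}$ with constant term $1$.

Away from the poles, the problem
\begin{equation}\label{eq:Dirprob}
P_\me\psi=a,\qquad Q\psi=QU(z)\psi
\end{equation}
has a unique solution for every $a\in\mcH_\me$, namely
\[
\psi=D_\me(z)a:=a+N_\me(z)QU(z)a .
\]
We call $D_\me(z)\colon\mcH_\me\to\mcH$ the \emph{Dirichlet operator}. The response of the rest of the network is the operator
\[
R_\me(z)=\e^{\ii z\ve_\me}P_\me SD_\me(z)\quad\text{on }\mcH_\me .
\]
Neither $D_\me$ nor $R_\me$ depends on $\kappa_\me$.

\begin{proposition}\label{prop:Dir}
Wherever the operators involved are defined, the following hold.
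\begin{enumerate}
\item We have
\begin{align}
\zeta_\kappa(z)&=\det\big(I-QU(z)Q\big)\det\big(I-\e^{\ii\kappa_\me}R_\me(z)\big),\label{eq:factor}\\
P_\me\big(I-U(z)\big)^{-1}P_\me&=\big(I-\e^{\ii\kappa_\me}R_\me(z)\big)^{-1}.\label{eq:Schur}
\end{align}
\item $R_\me(z)$ is unitary for real $z$, and $\|R_\me(z)\|\le\e^{-\ve_\me\im z}$ for $\im z>0$.
\item We have the resolvent identity and the Green formula
\begin{align}
D_\me(z)-D_\me(0)&=N_\me(z)\big(\e^{\ii z\hat\ve}-I\big)QD_\me(0),\label{eq:resolvent}\\
R_\me(0)^*R_\me(z)-I&=D_\me(0)^*S^*\big(\e^{\ii z\hat\ve}-I\big)SD_\me(z).\label{eq:Green}
\end{align}
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The operator $I-\e^{\ii\kappa_\me}R_\me(z)$ is the Schur complement of $I-QU(z)Q$ in $I-U(z)$.

(2) For $\psi=D_\me(z)a$, the unitarity of $S$ gives
\begin{equation}\label{eq:flux}
\|a\|^2+\|Q\psi\|^2=\|P_\me S\psi\|^2+\|QS\psi\|^2 .
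\end{equation}
By \eqref{eq:Dirprob} we have $\|Q\psi\|\le\|QS\psi\|$ if $\im z\ge0$, with equality for real $z$. The claim follows.

(3) Let $\psi=D_\me(z)a$ and $\psi_0=D_\me(0)a$. Then $\psi-\psi_0$ lies in the range of $Q$, and
\[
\psi-\psi_0=QU(z)(\psi-\psi_0)+\big(\e^{\ii z\hat\ve}-I\big)QU(0)\psi_0 .
\]
Since $QU(0)\psi_0=Q\psi_0$, this is \eqref{eq:resolvent}. Next, let $\psi'=D_\me(0)a'$. We compute one inner product in two ways:
\begin{align*}
\langle U(0)\psi',U(z)\psi\rangle&=\langle Q\psi',Q\psi\rangle+\langle R_\me(0)a',R_\me(z)a\rangle,\\
\langle U(0)\psi',U(z)\psi\rangle&=\langle Q\psi',Q\psi\rangle+\langle a',a\rangle+\big\langle S\psi',(\e^{\ii z\hat\ve}-I)S\psi\big\rangle .
\end{align*}
Comparing the right-hand sides gives \eqref{eq:Green}.
\end{proof}

By (2), the meromorphic function $R_\me$ has no real poles. For $x\in\real$ let $\Theta_\me(x)$ be the list of the $\nu$ angles $\theta$ for which $\e^{-\ii\theta}$ is an eigenvalue of $R_\me(x)$. Let $\kappa^{\me,\theta}$ be the vector $\kappa$ with $\kappa_\me$ replaced by $\theta$.

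The next result is a form of spectral averaging \cite{SW86}. For quantum graphs it amounts to the decomposition of the Barra--Gaspard measure according to edges, cf.\ \cite{BW10,ABB24}. We give a proof that needs no assumption on multiplicities.

\begin{proposition}\label{prop:Palm}
For every measurable function $F\ge0$,
\begin{equation}\label{eq:Palm}
\Ex\int F(x,\kappa)\,\xi_\kappa(dx)=\int_\real\sum_{\me\in\mE}\frac{\ve_\me}{2\pi}\,\Ex\sum_{\theta\in\Theta_\me(x)}F\big(x,\kappa^{\me,\theta}\big)\,dx .
\end{equation}
In particular, the intensity measure of $\xi_\kappa$ is the Lebesgue measure.
\end{proposition}
\begin{proof}
By Rellich's theorem \cite[Ch.~II, \S6]{Kato}, the eigenvalues of the analytic unitary family $R_\me(x)$ can be written as $\e^{\ii\vartheta_{\me,i}(x)}$, $1\le i\le\nu$, with real analytic functions $\vartheta_{\me,i}$ on $\real$. These extend holomorphically to a neighbourhood of $\real$, and Proposition \ref{prop:Dir}(2) shows that $\vartheta_{\me,i}'\ge\ve_\me$. From \eqref{eq:Schur} we get
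\[
\frac{\zeta_\kappa'(z)}{\zeta_\kappa(z)}=-\ii\Tr\Big(\hat\ve\big[(I-U(z))^{-1}-I\big]\Big)=2\pi\ii-\ii\sum_{\me,i}\frac{\ve_\me}{1-\e^{\ii(\kappa_\me+\vartheta_{\me,i}(z))}} .
\]
Taking residues at the real points yields
\[
\xi_\kappa=\sum_{\me,i}\ \sum_{x\colon\kappa_\me+\vartheta_{\me,i}(x)\in2\pi\mathbb Z}\frac{\ve_\me}{\vartheta_{\me,i}'(x)}\,\delta_x .
\]
Insert this into the left-hand side of \eqref{eq:Palm}. In the term with indices $\me,i$ we integrate first over $\kappa_\me$, on which $\vartheta_{\me,i}$ does not depend. The substitution $\kappa_\me=-\vartheta_{\me,i}(x)$ then gives \eqref{eq:Palm}. The last statement follows from $\nu\sum_\me\ve_\me=2\pi$.
\end{proof}

\section{Localization of the Dirichlet operator and Poisson statistics}\label{sec:Poisson}

\begin{theorem}\label{theo:Poisson}
Consider a sequence of networks with $m\to\infty$. Suppose that there are constants $\Lambda,b,C_0>0$ such that for each of these networks and each $\me\in\mE$:
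\begin{enumerate}
\item[(a)] $1\le\ell_\me\le\Lambda$;
\item[(b)] if $\nu=2$, then in some orthonormal basis of $\mcH_\me$ the matrix of $P_\me SP_\me$ has an off-diagonal entry of modulus at least $b$;
\item[(c)] the Dirichlet operator is localized, in the sense that
\begin{equation}\label{eq:loc}
\sum_{\mf\in\mE}\Big(\Ex\,\|P_\mf D_\me(0)\|^{1/4}\Big)^{1/2}\le C_0 .
\end{equation}
\end{enumerate}
Then $\xi_\kappa$ converges in distribution to the Poisson process of intensity $1$.
\end{theorem}

For a quantum graph, (b) is a lower bound on a back-scattering amplitude $|\sigma_\mv(\me,\me)|$ at one end of each edge.

\begin{proof}
We fix $\me$ and drop it from the notation $D_\me,R_\me,N_\me$. The symbols $O_\Prob$ and $o_\Prob$ denote boundedness and convergence to zero in probability as $m\to\infty$, uniformly in $\me$. By (a),
\[
\frac{\pi}{\Lambda m}\le\ve_\mf\le\frac{2\pi\Lambda}{m},\qquad\mf\in\mE .
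\]
By \eqref{eq:loc}, $\Ex\|D(0)\|^{1/4}\le C_0^2$, and so $\|D(0)\|=O_\Prob(1)$.

\emph{Step 1: linearization of $R$.} Fix $z$ with $\im z>0$, and let $v$ be a deterministic unit vector in the range of $Q$. The $n$th term of the series
\[
N(z)v=\sum_{n\ge0}\big(QU(z)Q\big)^nv
\]
is a homogeneous polynomial of degree $n$ in the variables $\e^{\ii\kappa_\mf}$. Hence the terms are orthogonal in $L^2(\Prob;\mcH)$. Since $\|U(z)\|\le\e^{-\pi\im z/(\Lambda m)}$, it follows that
\[
\Ex\|N(z)P_\mf\|^2\le C_zm,\qquad\mf\ne\me .
\]
Now \eqref{eq:resolvent}, the Cauchy--Schwarz inequality and \eqref{eq:loc} give
\begin{align*}
\Ex\|D(z)-D(0)\|^{1/8}&\le\sum_{\mf\ne\me}(|z|\ve_\mf)^{1/8}\Big(\Ex\|N(z)P_\mf\|^{1/4}\Big)^{1/2}\Big(\Ex\|P_\mf D(0)\|^{1/4}\Big)^{1/2}\\
&\le C_z'\,m^{-1/16}.
\end{align*}
Thus $\|D(z)-D(0)\|=o_\Prob(1)$, and the Green formula \eqref{eq:Green} becomes
\begin{equation}\label{eq:Y}
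Y(z):=R(0)^*R(z)-I=\ii z\tau+o_\Prob(1/m),\qquad\tau:=D(0)^*S^*\hat\ve SD(0).
\end{equation}
Here $\|\tau\|=O_\Prob(1/m)$. Also $\tau\ge\frac{\pi}{\Lambda m}I$, because $\|D(0)a\|\ge\|a\|$.

\emph{Step 2: the eigenvalues of $R(0)$ are separated.} Let $\nu=2$ and consider the matrix function
\[
w\mapsto P_\me S\Big(P_\me+\big(I-wQU(0)Q\big)^{-1}wQU(0)P_\me\Big),\qquad|w|<1 .
\]
It is rational, and it has norm at most $1$ by the argument of \eqref{eq:flux}. At $w=0$ it equals $P_\me SP_\me$. Its boundary value at $w=\e^{\ii t}$ is the matrix $R(0)$ for the phases $\kappa+t\one$. Let $r_0$ be the entry of $R(0)$ in the position given by (b). Jensen's formula and the translation invariance of the law of $\kappa$ yield $\Ex\log|r_0|\ge\log b$. As $|r_0|\le1$, we conclude that $|r_0|^{-1}=O_\Prob(1)$.

If $\theta\in\Theta_\me(0)$, then the unitary matrix $\e^{\ii\theta}R(0)$ has eigenvalues $1$ and $\omega$, say. Since $r_0$ is an off-diagonal entry,
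\begin{equation}\label{eq:sep}
|1-\omega|=\|\e^{\ii\theta}R(0)-I\|\ge|r_0|,\qquad\text{so}\qquad|1-\omega|^{-1}=O_\Prob(1).
\end{equation}

\emph{Step 3: tuning one phase adds one point.} Let $\theta\in\Theta_\me(0)$ and $\im z>0$. By \eqref{eq:factor},
\begin{equation}\label{eq:ratio}
\frac{\zeta_{\kappa^{\me,\theta}}(z)}{\zeta_\kappa(z)}=\frac{\det\big(I-\e^{\ii\theta}R(z)\big)}{\det\big(I-\e^{\ii\kappa_\me}R(z)\big)} .
\end{equation}
The phase $\kappa_\me$ is uniform and independent of $R(0)$, so $|\det(I-\e^{\ii\kappa_\me}R(0))|^{-1}=O_\Prob(1)$. By \eqref{eq:Y}, the denominator in \eqref{eq:ratio} therefore equals
\[
\det\big(I-\e^{\ii\kappa_\me}R(0)\big)\,(1+o_\Prob(1)).
\]
If $\nu=1$, the numerator is $-Y(z)=-\ii z\tau\,(1+o_\Prob(1))$. If $\nu=2$, we compute it in an orthonormal basis in which $\e^{\ii\theta}R(0)=\mathrm{diag}(1,\omega)$. By \eqref{eq:Y} and \eqref{eq:sep} it is
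\[
-(1-\omega)Y_{11}(z)+\omega\det Y(z)=-(1-\omega)\,\ii z\tau_{11}\,(1+o_\Prob(1)).
\]
In both cases the quotient \eqref{eq:ratio} has the form $cz(1+o_\Prob(1))$, where the random number $c\ne0$ does not depend on $z$. We use this at the two points $z,z'$ of \eqref{eq:test}. Proposition \ref{prop:Hadamard} gives
\[
\xi_{\kappa^{\me,\theta}}(\phi_z)-\xi_\kappa(\phi_z)=\log|z'/z|+o_\Prob(1)=\phi_z(0)+o_\Prob(1).
\]

Let $\mathcal C$ be the cone of finite linear combinations of the functions $\phi_z$ with positive coefficients. It is translation invariant. Replacing $\kappa$ by $\kappa+x\ve$, we obtain for every $\phi\in\mathcal C$ and $x\in\real$ that
\begin{equation}\label{eq:delta}
\delta_m(x):=\sum_{\me}\frac{\ve_\me}{2\pi}\,\Ex\sum_{\theta\in\Theta_\me(x)}\min\Big\{1,\big|\xi_{\kappa^{\me,\theta}}(\phi)-\xi_\kappa(\phi)-\phi(x)\big|\Big\}\longrightarrow0 .
\end{equation}
Note also that $0\le\delta_m\le1$.

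\emph{Step 4: the Laplace functional.} This step is the usual proof of the Slivnyak--Mecke characterization of the Poisson process, cf.\ \cite{Ka17}, with an error term. For $\phi\in\mathcal C$ and $0\le t\le1$ let $\Phi_m(t)=\Ex\,\e^{-t\xi_\kappa(\phi)}$. Apply \eqref{eq:Palm} to $F(x,\kappa)=\phi(x)\e^{-t\xi_\kappa(\phi)}$. This gives
\[
\Big|\Phi_m'(t)+\Phi_m(t)\int\phi\,\e^{-t\phi}\,dx\Big|\le\int\phi\,\delta_m\,dx .
\]
The right-hand side tends to zero by \eqref{eq:delta} and dominated convergence. Since $\Phi_m(0)=1$, integration in $t$ yields
\begin{equation}\label{eq:Laplace}
\Ex\,\e^{-\xi_\kappa(\phi)}\longrightarrow\exp\Big(-\int\big(1-\e^{-\phi}\big)\,dx\Big).
\end{equation}

After normalization, the functions $\phi_{\ii\eta}$ form an approximate identity as $\eta\to0$. Hence $\mathcal C$ is dense in the nonnegative part of $L^1(\real)$. Both sides of \eqref{eq:Laplace} are $1$-Lipschitz in $\phi$ for the $L^1$-norm; for the left-hand side this holds because $\xi_\kappa$ has intensity $1$. Thus \eqref{eq:Laplace} holds for all nonnegative $\phi\in C_c(\real)$, which proves the theorem.
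\end{proof}

The same hypotheses exclude the equidistribution of eigenvectors.

\begin{corollary}\label{cor:vectors}
Under the assumptions of Theorem \ref{theo:Poisson}, almost surely $\Ker_x:=\ker(I-U_\kappa(x))$ is one-dimensional at all points $x$ of $\xi_\kappa$. For each $\delta>0$ there is $n_\delta$, independent of $m$, with the following property. Except for a set of points $x$ of intensity at most $\delta$, a unit vector in $\Ker_x$ has norm at most $\delta$ outside some $n_\delta$ of the spaces $\mcH_\mf$.
\end{corollary}
\begin{proof}
By \eqref{eq:Palm} and stationarity it suffices to consider $x=0$ and the phases $\kappa^{\me,\theta}$ with $\theta\in\Theta_\me(0)$. Almost surely the kernel is then spanned by $D_\me(0)a$ for a unit vector $a$; for $\nu=2$ we use \eqref{eq:sep} here. Moreover $\|D_\me(0)a\|\ge1$.

Let $\mE_\eta$ be the set of $\mf$ with $\Ex\|P_\mf D_\me(0)\|^{1/4}\ge\eta^2$. By \eqref{eq:loc},
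\[
|\mE_\eta|\le C_0/\eta,\qquad\Ex\Big\|\sum_{\mf\notin\mE_\eta}P_\mf D_\me(0)\Big\|^{1/4}\le C_0\eta .
\]
For small $\eta$, Markov's inequality gives the claim.
\end{proof}

\section{Standard Kirchhoff--Neumann vertex conditions}\label{sec:Kirchhoff}

A \emph{tooth} is the complete graph on four vertices with one edge subdivided by a fifth vertex, which we call its base. Let $H$ be a connected simple $3$-regular graph and $r\ge1$. We subdivide every edge of $H$ by $r$ new vertices, the \emph{spine vertices}. To each spine vertex we attach its own copy of the tooth by a single edge, a \emph{bridge}, that ends at the base. The resulting graph $H^{(r)}$ is again connected, simple and $3$-regular. We equip it with the standard conditions \eqref{eq:standard}.

Let $q$ and $t$ be independent standard Cauchy variables, and set
\begin{equation}\label{eq:rho}
g=\Big(\frac{1+q^2}{1+(q+t)^2}\Big)^{1/2},\qquad\rho=\Ex\,g^{1/2}.
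\end{equation}
The convolution rule for Cauchy densities gives $\Ex[(1+(q+t)^2)^{-1}\mid q]=2/(4+q^2)$ and $\Ex(4+q^2)^{-1}=1/6$. Hence $\Ex g^2=2-6\cdot\frac16=1$. Since $g$ is not constant, Jensen's inequality shows that $\rho<1$. We fix $r$ so large that
\begin{equation}\label{eq:r}
\rho^r<\frac1{32}.
\end{equation}
We will repeatedly use that for a uniform angle $\varphi$ the variable $\cot\varphi$ is standard Cauchy, and that
\begin{equation}\label{eq:sin}
\Ex\,|\sin\varphi|^{-1/2}\le\frac2\pi\int_0^{\pi/2}\Big(\frac{2x}{\pi}\Big)^{-1/2}dx=2 .
\end{equation}

\begin{proposition}\label{prop:loccubic}
The graph $H^{(r)}$ satisfies \eqref{eq:loc} with a constant that depends only on $r$.
\end{proposition}
\begin{proof}
Fix an edge $\me$ and let $X$ be the set of its two endpoints. Let $\psi=D_\me(0)a$ with $\|a\|=1$.

\emph{Step 1: reduction to the vertex values.} By \eqref{eq:standard}, the number
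\[
u(\mv)=\psi(\mf,\mv)+(\sigma\psi)(\mf,\mv)
\]
is the same for all edges $\mf$ at $\mv$. We have equality of $\|P_\me S\psi\|$ and $\|a\|$ by Proposition \ref{prop:Dir}(2), so $|u|\le2$ on $X$. On an edge $\mf=\mv\mw$ different from $\me$, equation \eqref{eq:Dirprob} gives $u(\mv)=\psi(\mf,\mv)+\e^{-\ii\kappa_\mf}\psi(\mf,\mw)$, and the same with $\mv$ and $\mw$ exchanged. Therefore
\begin{equation}\label{eq:psiu}
\psi(\mf,\mv)=\frac{\e^{\ii\kappa_\mf}u(\mv)-u(\mw)}{2\ii\sin\kappa_\mf}.
\end{equation}
Inserting this into $\sum_\mf(2\psi(\mf,\mv)-u(\mv))=0$, we obtain the Kirchhoff condition
\[
(Mu)(\mv):=\sum_{\mf=\mv\mw}\big(u(\mv)\cot\kappa_\mf-u(\mw)\csc\kappa_\mf\big)=0,\qquad\mv\notin X .
\]

For $Z\supset X$ let $\Gamma^Z$ be the inverse of the principal submatrix of $M$ on $\mV\setminus Z$. It exists almost surely. Indeed, the determinant is analytic in $\kappa$ away from the zeros of the sines, and it is nonzero for $\kappa=s\one$ with $s>0$ small, since $sM$ then tends to the combinatorial Laplacian.

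\emph{Step 2: expansion in self-avoiding paths.} We use the standard expansion of \cite[Ch.~6]{AW15}. For $\mv\in Z$ let $h^Z_\mv$ be the function that equals $1$ at $\mv$, vanishes on $Z\setminus\{\mv\}$ and satisfies $Mh^Z_\mv=0$ outside $Z$. Outside $Z$ we have
\[
h^Z_\mv=\sum_{\mf=\mv\mw,\ \mw\notin Z}\csc\kappa_\mf\;\Gamma^Z(\cdot,\mw)=\sum_{\mf=\mv\mw,\ \mw\notin Z}\csc\kappa_\mf\;\Gamma^Z(\mw,\mw)\,h^{Z\cup\{\mw\}}_\mw .
\]
Iterating, we find
\begin{equation}\label{eq:SAW}
u(\mv)=\sum_\gamma u(\mw_0)W_\gamma,\qquad W_\gamma=\prod_{j=1}^k\csc\kappa_j\;\Gamma^{X_j}(\mw_j,\mw_j).
\end{equation}
The sum runs over the self-avoiding paths $\gamma=(\mw_0,\dots,\mw_k)$, $k\ge0$, with $\mw_0\in X$, $\mw_j\notin X$ for $j\ge1$, and $\mw_k=\mv$. Here $\kappa_j$ is the phase of the edge $\mw_{j-1}\mw_j$, and $X_j=X\cup\{\mw_1,\dots,\mw_{j-1}\}$.

\emph{Step 3: the weight of one path.} Let $k\geq1$. By the Schur complement formula,
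\[
\Gamma^{X_j}(\mw_j,\mw_j)=\frac1{\cot\kappa_j+\Sigma_j},
\]
where the real number $\Sigma_j$ does not depend on $\kappa_1,\dots,\kappa_j$. Write $\Sigma_j=\cot\varphi_j$ and put
\[
q_j=\cot\kappa_j-\frac{\csc^2\kappa_j}{\cot\kappa_j+\Sigma_j}=\cot(\kappa_j+\varphi_j).
\]
Conditionally on all phases other than $\kappa_1,\dots,\kappa_j$, the variable $q_j$ is standard Cauchy. Hence $q_1,\dots,q_k$ are independent standard Cauchy variables, and they are independent of the phases outside $\gamma$. The $j$th factor of $W_\gamma$ equals $\sin\varphi_j/\sin(\kappa_j+\varphi_j)$, so
\begin{equation}\label{eq:telescope}
|W_\gamma|^2=\prod_{j=1}^k\frac{1+q_j^2}{1+\Sigma_j^2}\le(1+q_1^2)\prod_{j=1}^{k-1}\frac{1+q_{j+1}^2}{1+\Sigma_j^2}.
\end{equation}

Call $\mw_j$, $1\le j<k$, a \emph{passage} if it is a spine vertex and its bridge does not belong to $\gamma$. In this case its tooth contains no vertex of $\gamma$ or of $X$. So the tooth is a connected component of the graph with $X_{j+1}$ removed, and it does not contain $\mw_{j+1}$. The Schur complement formula then gives
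\[
\Sigma_j=q_{j+1}+t_j,\qquad t_j=\cot(\kappa_j'+\varphi_j'),
\]
where $\kappa_j'$ is the phase of the bridge and $\varphi'_j$ depends only on the phases inside the tooth. The $t_j$ are independent standard Cauchy variables, and they are independent of the $q_j$.

Thus each passage contributes to \eqref{eq:telescope} an independent copy of $g^2$. For the other vertices we use $1+\Sigma_j^2\ge1$. If $\gamma$ has $p$ passages, then \eqref{eq:rho} and \eqref{eq:sin} yield
\begin{equation}\label{eq:weight}
\Ex|W_\gamma|^{1/2}\le2^{k-p}\rho^{p}.
\end{equation}

\emph{Step 4: summation.} Let $n$ be the number of vertices of $H$ among $\mw_1,\dots,\mw_k$. Between two consecutive ones the path runs through $r$ passages, so $p\ge(n-1)r$. The path can meet a tooth only at its beginning or at its end. Hence it contains at most $10$ tooth vertices and at most $2$ bridges, and $k-p\le n+13$.

For given $n$ there are at most $C_r2^n$ paths. Indeed, there are two ways to continue at each vertex of $H$, and boundedly many choices for the initial and the final segment. By \eqref{eq:r} and \eqref{eq:weight},
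\begin{equation}\label{eq:sumpaths}
\sum_\gamma\Big(\Ex|W_\gamma|^{1/2}\Big)^{1/4}\le C_r'\sum_{n\ge0}\Big(2\,(2\rho^r)^{1/4}\Big)^n<\infty,
\end{equation}
where the sum is over the paths with arbitrary endpoint.

Let $F(\mv)$ be the sum of $2|W_\gamma|$ over the paths ending at $\mv$. By \eqref{eq:psiu} and \eqref{eq:SAW}, for $\mf=\mv\mw\ne\me$,
\[
\|P_\mf D_\me(0)\|\le\frac{F(\mv)+F(\mw)}{|\sin\kappa_\mf|}.
\]
The Cauchy--Schwarz inequality and \eqref{eq:sin} give
\[
\Big(\Ex\|P_\mf D_\me(0)\|^{1/4}\Big)^{1/2}\le2^{1/4}\Big[\big(\Ex F(\mv)^{1/2}\big)^{1/4}+\big(\Ex F(\mw)^{1/2}\big)^{1/4}\Big].
\]
Every vertex lies on three edges, and $\|P_\me D_\me(0)\|=1$. Hence \eqref{eq:loc} follows from \eqref{eq:sumpaths} and the subadditivity of $x\mapsto x^s$ for $0<s\le1$.
\end{proof}

By Friedman's theorem \cite{Fr08,Bo20}, for all large even $n$ there is a connected simple $3$-regular graph $H_n$ on $n$ vertices such that
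\begin{equation}\label{eq:expander}
\text{all adjacency eigenvalues of $H_n$ other than $3$ lie in }[-2.9,\,2.9].
\end{equation}
We fix such a sequence for the rest of the paper.

\begin{theorem}\label{theo:main}
Let $r$ satisfy \eqref{eq:r} and let $\Lambda>1$. Equip the $3$-regular graphs $G_n=H_n^{(r)}$ with standard vertex conditions and with arbitrary rationally independent edge lengths in $[1,\Lambda]$. Then the classical gaps satisfy $\inf_n\Delta(G_n)>0$, and the local statistics of $G_n$ converge to the Poisson process of intensity $1$. In particular, the conjecture \eqref{eq:conj} is false.
\end{theorem}
\begin{proof}
The back-scattering amplitudes equal $-1/3$. By Proposition \ref{prop:loccubic}, Theorem \ref{theo:Poisson} applies with $b=1/3$. In view of Remark \ref{rem:models}, this proves the convergence.

The matrix of squared moduli of $\sigma_\mv$ has the eigenvalues $1,-\frac13,-\frac13$. The bound on the gap therefore follows from Propositions \ref{prop:gap} and \ref{prop:expansion}.
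\end{proof}

\begin{remark}\label{rem:pair}
The conjecture is often stated for the two-point function only, and it fails in that form as well. Let $N_s=\xi_\kappa([0,s])$. By Fatou's lemma,
\[
\liminf_{n\to\infty}\Ex\,N_s(N_s-1)\ge s^2 .
\]
For each of the three circular ensembles, level repulsion makes the corresponding limit $o(s^2)$ as $s\to0$.
\end{remark}

\section{Weakly transmitting vertex conditions}\label{sec:weak}

The next estimate is of the type proved in \cite{Jo05,HJS09} for lattices. We include the short proof, since we need arbitrary networks and $\nu=2$. We write $S_{\mf\me}=P_\mf SP_\me$.

\begin{proposition}\label{prop:weak}
Suppose that
\begin{equation}\label{eq:weak}
\sum_{\mf\ne\me}\|S_{\mf\me}\|^{1/8}\le\frac14,\qquad\me\in\mE .
\end{equation}
Then \eqref{eq:loc} holds with $C_0=2$.
\end{proposition}
\begin{proof}
For $X\subset\mE$ let $\Gamma^X$ be the inverse of the compression of $\e^{-\ii\hat\kappa}-S$ to $\bigoplus_{\mf\notin X}\mcH_\mf$. It exists almost surely. Its blocks satisfy
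\[
P_\mf D_\me(0)=\sum_{\mg\ne\me}\Gamma^{\{\me\}}_{\mf\mg}S_{\mg\me}\quad(\mf\neq\me),\qquad
\Gamma^X_{\mf\mg}=\sum_{\mh\notin X\cup\{\mg\}}\Gamma^{X\cup\{\mg\}}_{\mf\mh}S_{\mh\mg}\Gamma^X_{\mg\mg}\quad(\mf\ne\mg).
\]
By iteration, with $X_j=\{\me_0,\dots,\me_{j-1}\}$,
\[
P_\mf D_\me(0)=\sum\Gamma^{X_k}_{\me_k\me_k}S_{\me_k\me_{k-1}}\cdots\Gamma^{X_1}_{\me_1\me_1}S_{\me_1\me_0},\qquad\mf\neq\me,
\]
where the sum is over the sequences of distinct elements $\me=\me_0,\me_1,\dots,\me_k=\mf$.

By the Schur complement formula, $\Gamma^X_{\mg\mg}=(\e^{-\ii\kappa_\mg}-C)^{-1}$, where $C$ depends neither on $\kappa_\mg$ nor on the phases in $X$. The argument of \eqref{eq:flux} shows that $C$ is a contraction. Hence
\[
\|\Gamma^X_{\mg\mg}\|\le2\prod_{i=1}^\nu|\e^{-\ii\kappa_\mg}-c_i|^{-1},
\]
where the $c_i$ are the eigenvalues of $C$. For every $c\in\comp$ we have $|\e^{-\ii\kappa_\mg}-c|\ge|\sin(\kappa_\mg+\arg c)|$. By \eqref{eq:sin} and the Cauchy--Schwarz inequality, the average of $\|\Gamma^X_{\mg\mg}\|^{1/4}$ over $\kappa_\mg$ is thus at most $4$.

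In each term of the expansion we integrate over $\kappa_{\me_1},\kappa_{\me_2},\dots,\kappa_{\me_k}$, in this order. By subadditivity and \eqref{eq:weak},
\[
\sum_\mf\Big(\Ex\|P_\mf D_\me(0)\|^{1/4}\Big)^{1/2}\le1+\sum_{k\ge1}\ \sum_{\me_1,\dots,\me_k}\ \prod_{j=1}^k2\|S_{\me_j\me_{j-1}}\|^{1/8}\le\sum_{k\ge0}2^{-k}=2 .\qedhere
\]
\end{proof}

Let $A_n$ be the adjacency matrix of $H_n$. For $0<\alpha\le1/20$ we consider the symmetric unitary matrix $O_n=\e^{\ii\alpha A_n}$ and the symmetric doubly stochastic matrix $T_n=(|(O_n)_{ab}|^2)$.

If $a$ and $b$ have distance $d$ in $H_n$, then the exponential series gives $|(O_n)_{ab}|\le2(3\alpha)^d$. At most $3^d$ vertices have distance $d$ from a given one. So we can fix $\alpha$, independently of $n$, such that
\begin{equation}\label{eq:alpha}
\sum_{b\ne a}|(O_n)_{ab}|^{1/8}\le\frac18\qquad\text{and}\qquad|(O_n)_{aa}|\ge\frac12\qquad\text{for all }a .
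\end{equation}
By Proposition \ref{prop:Tn}, the norm of $T_n$ on $\one^\perp$ is at most $1-\alpha^2/40$.

\begin{example}\label{ex:USE}
Let $U_n$ be a random unitary matrix with $|(U_n)_{ab}|^2=(T_n)_{ab}$ for all $a,b$. Assume that its law is invariant under left multiplication by diagonal unitary matrices, as is the case in a unitary-stochastic ensemble. Then the gap is at least $\alpha^2/40$, and the eigenphases of $U_n$, multiplied by $n/2\pi$, converge to the Poisson process of intensity $1$.
\end{example}
\begin{proof}
The matrix $U_n$ has the same law as $\e^{\ii\hat\kappa}U_n$, with $\kappa$ independent of $U_n$. Condition \eqref{eq:weak} with $\nu=1$ involves only $T_n$, so by \eqref{eq:alpha} it holds for every possible value $S$ of $U_n$. Theorem \ref{theo:Poisson} applies to every sequence of such values, and hence it holds uniformly in $S$. It remains to average over $S$ and to use Remark \ref{rem:models}.
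\end{proof}

\begin{example}\label{ex:complete}
Let $G_n$ be the complete graph on $n+1$ vertices, with rationally independent edge lengths in $[1,\Lambda]$. At every vertex label the $n$ incident edges arbitrarily by the vertices of $H_n$, and take $\sigma_\mv=O_n$. Then $\inf_n\Delta(G_n)>0$, and the local statistics converge to the Poisson process of intensity $1$.
\end{example}
\begin{proof}
For $\mf\ne\me$ the block $S_{\mf\me}$ vanishes unless $\me$ and $\mf$ share a vertex $\mv$. In that case its only nonzero entry is $\sigma_\mv(\mf,\me)$. Since $\me$ has two ends, \eqref{eq:alpha} implies \eqref{eq:weak}. It also implies condition (b) of Theorem \ref{theo:Poisson} with $b=1/2$. This proves the convergence. The bound on the gap is Proposition \ref{prop:gap} with $\lambda=1/n$ and $\varrho=1-\alpha^2/40$.
\end{proof}

\begin{remark}
In all our examples the gap is a small constant and back-scattering does not vanish in the limit. The results do not exclude random matrix statistics under stronger hypotheses, for instance if $\max_{a,b}|S_{ab}|\to0$, or for Ramanujan graphs of large girth with standard conditions. They show that no condition on the rate at which the gap closes is sufficient by itself.
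\end{remark}

\appendix

\section{The spectral gap of the classical dynamics}\label{app:gap}

The first estimate is a version of the argument for the zig-zag product in \cite{RVW02}.

\begin{proposition}\label{prop:gap}
Let $G$ be a regular graph, and suppose that the transition matrix of the simple random walk on $G$ has norm at most $\lambda<1$ on $\one^\perp$. Suppose also that each matrix $(|\sigma_\mv(\me,\mf)|^2)_{\me,\mf}$ has norm at most $\varrho<1$ on $\one^\perp$. Then
\[
\Delta\ge\frac{(1-\varrho^2)(1-\lambda)^2}{32}.
\]
\end{proposition}
\begin{proof}
We have $T=JB$, where $B$ is the direct sum of the matrices $(|\sigma_\mv(\me,\mf)|^2)$. Let $\Pi$ be the orthogonal projection onto the vectors $x(\me,\mv)$ that depend only on $\mv$. Then $B\Pi=\Pi B=\Pi$ and $\|B(I-\Pi)\|\le\varrho$. On the range of $\Pi$, the operator $\Pi J\Pi$ is the simple random walk.

Let $Tx=\mu x$ with $x\perp\one$ and $\|x\|=1$, and put $y=\|(I-\Pi)x\|$. Then
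\[
|\mu|^2=\|Bx\|^2\le1-(1-\varrho^2)y^2,\qquad|\mu|\,\|\Pi x\|=\|\Pi JBx\|\le\lambda\|\Pi x\|+y .
\]
If $y\ge(1-\lambda)/4$, the first inequality gives the claim. Otherwise $\|\Pi x\|\ge1/2$, and the second one gives $|\mu|\le(1+\lambda)/2$.
\end{proof}

\begin{proposition}\label{prop:expansion}
For fixed $r$ there is $\lambda<1$ such that, for all $n$, the simple random walk on $H_n^{(r)}$ has norm at most $\lambda$ on $\one^\perp$.
\end{proposition}
\begin{proof}
Let $A$ be the adjacency matrix of $H_n^{(r)}$. For a real function $u$ on the vertices put
\[
\mathcal E_\pm(u)=\sum_{\mv\mw\in\mE}\big(u(\mv)\pm u(\mw)\big)^2=3\|u\|^2\pm\langle Au,u\rangle .
\]
It suffices to show that $\|u\|^2\le C_r\,\mathcal E_\pm(u)$ for $u\perp\one$. Below we sum over walks of bounded length, with boundedly many walks starting at each vertex. As all degrees equal $3$, each edge is used a bounded number of times.

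Every edge of $H_n$ corresponds to a path of length $r+1$. Let $\bar u$ be the mean of $u$ over the vertices of $H_n$. By \eqref{eq:expander} and the Cauchy--Schwarz inequality,
\[
\sum_{\mv\in H_n}\big(u(\mv)-\bar u\big)^2\le10(r+1)\,\mathcal E_-(u).
\]
Every other vertex is joined to a vertex of $H_n$ by a path of length at most $r+3$. Hence $\|u\|^2\le\|u-\bar u\one\|^2\le C_r\,\mathcal E_-(u)$.

Every vertex $\mv$ has distance at most $3$ from a triangle in a tooth. So there is a closed walk $\mv=\mw_0,\dots,\mw_k=\mv$ of odd length $k\le9$, and
\[
2u(\mv)=\sum_{j=0}^{k-1}(-1)^j\big(u(\mw_j)+u(\mw_{j+1})\big).
\]
Squaring and summing over $\mv$ gives $\|u\|^2\le C\,\mathcal E_+(u)$.
\end{proof}

\begin{proposition}\label{prop:Tn}
For $0<\alpha\le1/20$, the matrix $T_n$ has norm at most $1-\alpha^2/40$ on $\one^\perp$.
\end{proposition}
\begin{proof}
For adjacent vertices $a,b$ we have
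\[
|(O_n)_{ab}|\ge\alpha-\sum_{k\ge2}\frac{(3\alpha)^k}{k!}\ge\frac\alpha2 .
\]
Hence $T_n=\frac{\alpha^2}4A_n+\big(1-\frac{3\alpha^2}4\big)T'$ with a doubly stochastic matrix $T'$, which has norm $1$. By \eqref{eq:expander}, the norm of $T_n$ on $\one^\perp$ is at most $1-\frac{\alpha^2}{4}(3-2.9)$.
\end{proof}

\end{document}
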